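\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\PSL}{\mathop{\mathrm{PSL}}}
\newcommand{\PGL}{\mathop{\mathrm{PGL}}}
\newcommand{\SL}{\mathop{\mathrm{SL}}}
\newcommand{\Sz}{\mathop{\mathrm{Sz}}}

\begin{document}
\title{On finite groups whose commuting graph is a cograph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cograph is a graph with no induced path on four vertices. Cameron asked which finite groups have a cograph as their commuting graph, and the answer has been known for simple groups and a few other families. We answer the question for all finite groups, in terms of the groups of prime power order with the same property.

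First we treat direct products. We then show that the commuting graph is a cograph precisely when commuting elements have nested centralisers. This forces the central quotient of a non-abelian example to have a partition, and leads to five families of groups. The classification of finite simple groups is not used, and no number-theoretic conditions arise. We also find the simple groups whose deep commuting graph is a cograph. The groups of prime power order are not listed: we describe their structure and show that their derived length is unbounded.
\end{abstract}

\section{Introduction}

Several graphs have the elements of a group $G$ as their vertices. Two distinct elements are joined in the \emph{power graph} if one is a power of the other, in the \emph{enhanced power graph} if they generate a cyclic group, and in the \emph{commuting graph} $\Gamma(G)$ if they commute. Between the last two lies the \emph{deep commuting graph} \cite{ck}, in which they are joined if their preimages commute in a Schur cover of $G$. All groups in this paper are finite.

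A \emph{cograph} is a graph having no induced path $P_4$ on four vertices. Cameron \cite[Question 14]{cameron} asked when the graphs of this hierarchy are cographs. The following results are known.
\begin{itemize}
\item Cameron, Manna and Mehatari \cite{cmm} found the simple groups whose power graph is a cograph, subject to arithmetic conditions on $q$ for $\PSL(2,q)$ and $\Sz(q)$. Their problem extends Higman's study \cite{higman} of groups in which all elements have prime power order.
\item Brachter and Kaja \cite{bk} extended this to all groups, up to those conditions and the description of $p$-groups with fixed-point-free automorphisms.
\item Bubboloni, Fumagalli and Praeger \cite{bfp} found the simple groups whose enhanced power graph is a cograph. They also proved that an enhanced power graph which is a cograph is chordal. The same implication for power graphs is proved in \cite{vd}.
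\item For the commuting graph, Britnell and Gill \cite{bg} found the quasisimple groups for which it is perfect, and Ma and Cameron \cite{mc} found all groups for which it is split. Arvind, Ma, Cameron and Maslova \cite{amcm} studied the cograph question and settled it for simple groups.
\end{itemize}

We call $G$ a \emph{commuting-cograph group} if $\Gamma(G)$ is a cograph, and write $\mathcal{C}$ for the class of such groups. A subgroup of $G$ gives an induced subgraph of $\Gamma(G)$, so $\mathcal{C}$ is closed under taking subgroups. We count the four-group among the dihedral groups. Our main result is the following.

\begin{theorem}\label{t:main}
Let $G$ be a finite group with centre $Z$. Then $\Gamma(G)$ is a cograph if and only if one of the following holds:
\begin{enumerate}
\item $G=P\times A$, where $A$ is abelian and $P\in\mathcal{C}$ has prime power order;
\item $G$ has a normal subgroup $N$ of prime index, $N$ is as in \textup{(a)}, and $C_N(g)=Z$ for every $g\in G\setminus N$;
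\item $G/Z$ is a Frobenius group, the preimage in $G$ of its kernel is as in \textup{(a)}, and for its complement $F$ the group $F/Z(F)$ is trivial, dihedral, Frobenius, or isomorphic to $S_4$, $A_5$ or $S_5$;
\item $G/Z\cong\PGL(2,q)$ with $q\ge3$ odd, or $G/Z\cong\PSL(2,q)$ with $q\ge5$ odd, and the preimage in $G$ of a four-subgroup of $\PSL(2,q)$ is non-abelian;
\item $G=S\times A$, where $A$ is abelian and $S$ is $\PSL(2,2^n)$ with $n\ge2$ or $\Sz(2^{2e+1})$ with $e\ge1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:nonsolv}
A non-solvable group $G$ with centre $Z$ lies in $\mathcal{C}$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ is as in Theorem~\ref{t:main}\textup{(e)};
\item $G/Z\cong\PSL(2,q)$ or $\PGL(2,q)$ with $q\ge5$ odd, and either $G'\cong\SL(2,q)$, or $q=9$ and $G'$ is the sixfold cover $6.A_6$;
\item $G/Z$ is a Frobenius group whose complement $F$ has $F/Z(F)\cong A_5$ or $S_5$, and the preimage of the kernel is $P\times A$, with $A$ abelian and $P\in\mathcal{C}$ a $p$-group of class at most $2$.
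\end{enumerate}
\end{corollary}

\begin{corollary}\label{c:deep}
The deep commuting graph of a group is a cograph if and only if a Schur cover of the group is listed in Theorem~\ref{t:main}. The non-abelian simple groups with this property are $\PSL(2,q)$ for $q\ge4$ and $\Sz(q)$ for $q\ge32$.
\end{corollary}

Here the role of Higman's groups is played by the groups in which every non-central element has abelian centraliser. They all lie in $\mathcal{C}$, and they were classified, up to $p$-groups, by Schmidt \cite{schmidt}. Theorem~\ref{t:main} extends his list. The idea of applying the classification of partitioned groups to $G/Z$ is due to Schmidt, and was also used by Rebmann \cite{rebmann}. What makes it available here is Theorem~\ref{t:nested}, which turns the cograph condition into a condition on centralisers.

The result has two limitations. First, we do not list the $p$-groups in $\mathcal{C}$; Section~\ref{s:pgroups} gives their structure and shows how varied they are. Secondly, we do not settle the arithmetic question left in \cite{cmm}, whether infinitely many non-abelian simple groups have a cograph as their power graph.

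\section{Direct products}

We begin with a remark on graphs.

\begin{observation}\label{o:twins}
Let $f$ map the vertices of a graph $\Gamma$ onto those of a graph $\Delta$. Suppose that distinct vertices of $\Gamma$ are adjacent exactly when their images are equal or adjacent. Then $\Gamma$ is a cograph if and only if $\Delta$ is. Indeed, an induced $P_4$ in $\Delta$ lifts to $\Gamma$. Conversely, vertices with the same image have the same closed neighbourhood, so $f$ is injective on any induced $P_4$ in $\Gamma$.
\end{observation}

\begin{theorem}\label{t:product}
The group $G\times H$ lies in $\mathcal{C}$ if and only if one factor is abelian and the other lies in $\mathcal{C}$.
\end{theorem}

\begin{proof}
If $g,g'\in G$ do not commute and $h,h'\in H$ do not commute, then $(gh',g,h,g')$ is an induced path. So we may assume that $H$ is abelian. Then Observation~\ref{o:twins} applies to the projection onto $G$.
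\end{proof}

\begin{corollary}\label{c:nilp}
A nilpotent group lies in $\mathcal{C}$ if and only if it is as in Theorem~\ref{t:main}\textup{(a)}.
\end{corollary}

\section{Centralisers}

\begin{theorem}\label{t:nested}
For a group $G$, the following conditions are equivalent:
\begin{enumerate}
\item $\Gamma(G)$ is a cograph;
\item whenever $x$ and $y$ commute, one of $C_G(x)$ and $C_G(y)$ contains the other;
\item $\Gamma(G)$ has no induced $P_4$ and no induced $4$-cycle.
\end{enumerate}
If these conditions hold, then $\Gamma(G)$ is chordal.
\end{theorem}

\begin{proof}
Suppose that (b) fails for $x$ and $y$. Choose $a\in C_G(x)\setminus C_G(y)$ and $d\in C_G(y)\setminus C_G(x)$. If $a$ and $d$ do not commute, then $(a,x,y,d)$ is an induced path. If they do commute, then $ax$ commutes with $x$ but with neither $y$ nor $d$, so $(ax,x,y,d)$ is an induced path. Thus (a) implies (b).

An induced $P_4$ or $4$-cycle has an edge $\{x,y\}$ such that each end has a neighbour not commuting with the other end. So (b) implies (c), and clearly (c) implies (a). Finally, an induced cycle of length greater than $4$ contains an induced $P_4$.
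\end{proof}

Call a subgroup $M$ of $G$ \emph{isolated} if $Z(G)\le M$ and $C_G(x)\le M$ for all $x\in M\setminus Z(G)$. The next result is our tool for showing that a group lies in $\mathcal{C}$.

\begin{theorem}\label{t:glue}
Suppose that each non-central element of $G$ either has abelian centraliser or lies in an isolated subgroup belonging to $\mathcal{C}$. Then $G\in\mathcal{C}$.
\end{theorem}

\begin{proof}
Let $x$ and $y$ be commuting non-central elements. If $C_G(x)$ is abelian, then $C_G(x)\le C_G(y)$. Otherwise $x$ lies in an isolated subgroup $M\in\mathcal{C}$, and so does $y$. Then $C_G(x)=C_M(x)$ and $C_G(y)=C_M(y)$, and these are nested. Now apply Theorem~\ref{t:nested}.
\end{proof}

A \emph{partition} of a group is a set of proper non-trivial subgroups such that each non-identity element lies in exactly one of them. Let $\mathcal{M}(G)$ be the set of maximal members among the centralisers of non-central elements of $G$.

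\begin{theorem}\label{t:partition}
Let $G\in\mathcal{C}$ be non-abelian, with centre $Z$. Then every $M\in\mathcal{M}(G)$ is isolated, and the groups $M/Z$ form a partition of $G/Z$.
\end{theorem}

\begin{proof}
Let $M=C_G(m)\in\mathcal{M}(G)$ and $x\in M\setminus Z$. By Theorem~\ref{t:nested}, $C_G(x)$ and $M$ are nested, so $C_G(x)\le M$ by maximality. Thus $M$ is isolated.

Each non-central element $x$ lies in its own centraliser, and hence in some $M\in\mathcal{M}(G)$. Suppose that $x$ also lies in $M_1=C_G(m_1)\in\mathcal{M}(G)$. Then $m_1\in C_G(x)\le M$, so $M_1\le M$, and therefore $M_1=M$. Finally, $Z<M<G$.
\end{proof}

Groups with a partition were determined in 1961. The following statement combines results of Baer \cite{baer}, Kegel \cite{kegel1,kegel2}, Suzuki \cite{suzuki1}, and Hughes and Thompson \cite{ht}. An account is given in \cite[Section 3.5]{schmidtbook}.

\begin{theorem}\label{t:bks}
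A finite group with a partition is one of the following:
\begin{enumerate}
\item a group of prime power order;
\item a Frobenius group;
\item a group, not of prime power order, with a nilpotent normal subgroup of prime index $p$ outside which every element has order $p$;
\item $\PGL(2,q)$ with $q\ge3$ odd, or $\PSL(2,q)$ with $q\ge4$;
\item $\Sz(2^{2e+1})$ with $e\ge1$.
\end{enumerate}
\end{theorem}

\section{Examples}

\begin{theorem}\label{t:index}
Let $N\in\mathcal{C}$ be a normal subgroup of prime index in $G$, with $C_N(g)=Z(G)$ for all $g\notin N$. Then $G\in\mathcal{C}$. In particular, any group with an abelian normal subgroup of prime index lies in $\mathcal{C}$.
\end{theorem}

\begin{proof}
The hypothesis shows that $N$ is isolated. For $g\notin N$, the group $C_G(g)=\langle g\rangle C_N(g)=\langle g\rangle Z(G)$ is abelian. So Theorem~\ref{t:glue} applies.

If $N$ is abelian and $G$ is not, then $Z(G)\le N$. Also $C_N(g)$ is centralised by $\langle N,g\rangle=G$ for each $g\notin N$. So the hypothesis holds.
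\end{proof}

We shall use the following facts about Frobenius groups; see \cite{passman}. The kernel is nilpotent, and it is abelian if the complement has even order. In a complement, the abelian subgroups are cyclic and the Sylow subgroups are cyclic or generalized quaternion. The only possible non-abelian composition factor of a complement is $A_5$.

\begin{theorem}\label{t:frob}
Let $Z=Z(G)$, and suppose that $G/Z$ is a Frobenius group with kernel $K/Z$ and complement $F=H/Z$. Then $G\in\mathcal{C}$ if and only if $K$ is as in Theorem~\ref{t:main}\textup{(a)} and $F\in\mathcal{C}$.
\end{theorem}

\begin{proof}
The subgroup $K$ and the conjugates of $H$ are isolated, and they cover $G$. By Theorem~\ref{t:glue}, $G\in\mathcal{C}$ if and only if $K,H\in\mathcal{C}$. Since $K/Z$ is nilpotent, so is $K$, and Corollary~\ref{c:nilp} applies to it.

If two elements of $H$ have commuting images in $F$, then these images generate a cyclic group, so the elements themselves commute. By Observation~\ref{o:twins}, $H\in\mathcal{C}$ if and only if $F\in\mathcal{C}$.
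\end{proof}

\subsection{Remarks on groups of prime power order}\label{s:pgroups}

Repeated use of the next theorem shows that a $p$-group in $\mathcal{C}$ is glued together from groups of class at most $2$.

\begin{theorem}
Let $P\in\mathcal{C}$ be a $p$-group of class at least $3$, with centre $Z$. Then exactly one member $N$ of $\mathcal{M}(P)$ contains $P'$. The other members have class at most $2$, and $g^p\in Z$ for all $g\notin N$. If $p=2$, then $N$ has index $2$ and class at most $2$.
\end{theorem}

\begin{proof}
Choose $z\in Z_2(P)\setminus Z$ with $z^p\in Z$, and let $N$ be the member of $\mathcal{M}(P)$ containing $z$. Then $P'\le C_P(z)\le N$. For any other member $M$, we have $M'\le M\cap N=Z$. So $M$ has class at most $2$, and $M$ does not contain $P'$, because $P'\not\le Z$.

If $g\in M$, then $[z,g^p]=[z^p,g]=1$, so $g^p\in M\cap N=Z$.

Let $p=2$. All elements of $P/Z$ outside $N/Z$ are involutions, so each of them inverts $N/Z$. Hence $N/Z$ is abelian. If $|P:N|>2$, then the product of some two of these elements is a third one, which both centralises and inverts $N/Z$. Then $P/Z$ has exponent $2$ and is abelian, a contradiction.
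\end{proof}

Neither the class nor the derived length can be bounded.

\begin{example}
Let $p>n$ be prime. Take the truncated Witt algebra $L$ over $\mathrm{GF}(p)$, with basis $e_1,\ldots,e_n$ and $[e_i,e_j]=(j-i)e_{i+j}$, where $e_k=0$ for $k>n$. Put $L_k=\langle e_k,\ldots,e_n\rangle$.

Let $x\in L_i\setminus L_{i+1}$ and $y\in L_k\setminus L_{k+1}$ with $k\ne i$. Then $[x,y]=0$ if and only if $i+k>n$. So the centraliser of $x$ is $L_{n-i+1}$ if $2i>n$, and is the abelian subalgebra $\langle x\rangle+L_{n-i+1}$ if $2i\le n$. It follows that commuting elements have nested centralisers.

The Lazard correspondence \cite{khukhro} turns $L$ into a group $P$ of exponent $p$ with the same commuting pairs and the same derived length. Thus $P\in\mathcal{C}$. Since $[L_k,L_k]=L_{2k+1}$, its derived length is $\lfloor\log_2(n+1)\rfloor$.

Now suppose that a prime $r>n$ divides $p-1$, and let $\zeta\in\mathrm{GF}(p)$ have order $r$. The automorphism $e_i\mapsto\zeta^ie_i$ gives a Frobenius group $P:C_r$, which lies in $\mathcal{C}$ by Theorem~\ref{t:frob}. Its non-identity elements have prime order, so its power graph is a cograph too.
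\end{example}

Groups of class $2$ already realise every graph permitted by Theorem~\ref{t:nested}.

\begin{theorem}
Let $p$ be an odd prime. Every graph with no induced $P_4$ and no induced $4$-cycle is an induced subgraph of $\Gamma(P)$ for some $p$-group $P\in\mathcal{C}$ of class at most $2$.
\end{theorem}

\begin{proof}
An alternating bilinear map $\beta:V\times V\to W$ over $\mathrm{GF}(p)$ defines a group on $V\times W$ by
\[(v,w)(v',w')=(v+v',\,w+w'+\tfrac12\beta(v,v')).\]
Two elements commute exactly when $\beta(v,v')=0$. So the group lies in $\mathcal{C}$ if $v^\perp$ and $v'^\perp$ are nested whenever $\beta(v,v')=0$. We construct such a map for which orthogonality on a basis of $V$ gives the required graph.

By Wolk's theorem \cite{wolk}, the graph is built from single vertices by adding dominating vertices and taking disjoint unions. To add a dominating vertex, add a basis vector orthogonal to everything. For a disjoint union, take $V=V_1\oplus V_2$ and
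\[\beta(v,v')=\big(\beta_1(v_1,v_1'),\ \beta_2(v_2,v_2'),\ v_1\otimes v_2'-v_1'\otimes v_2\big).\]
If $v_1$ and $v_2$ are both non-zero, then $v^\perp=\langle v\rangle$. If $0\ne v\in V_i$, then $v^\perp$ is the same as it was in $V_i$. So the nesting property is preserved.
\end{proof}

\begin{problem}
Describe the alternating bilinear maps over $\mathrm{GF}(p)$ for which $v^\perp$ and $v'^\perp$ are nested whenever $v$ and $v'$ are orthogonal.
\end{problem}

\section{Linear and Suzuki groups}

In this section $Z=Z(G)$, and $G/Z$ is one of the groups in Theorem~\ref{t:bks}(d) or (e). We write $\tilde{Y}$ for the preimage of a subgroup $Y$ of $G/Z$, and $\tilde{y}$ for a preimage of an element $y$. If $Y$ is cyclic, then $\tilde{Y}$ is abelian.

For $q\ge4$, the Schur multiplier of $\PSL(2,q)$ has order $\gcd(2,q-1)$, except that its order is $2$ for $q=4$ and $6$ for $q=9$ \cite[V.25.7]{huppert}. The multiplier of $\Sz(q)$ is trivial for $q>8$ and is a four-group for $q=8$ \cite{ag}.

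Suppose that $G/Z$ is non-solvable, with socle $S$. Then $E=\tilde{S}'$ is a perfect central extension of $S$, and $\tilde{S}=EZ$. The group $G/E$ has a central subgroup of index at most $2$, so it is abelian, and $G'=E$. If $G/Z=S$ and $E$ is simple, then $G=E\times Z$.

\subsection{Linear groups}

Let $X$ be $\PSL(2,q)$ or $\PGL(2,q)$, where $q$ is a power of an odd prime $r$. We recall the centralisers in $X$; see \cite[II.8]{huppert}.
\begin{itemize}
\item The centraliser of an element of order $r$ is an elementary abelian Sylow subgroup $U$ of order $q$.
\item The centraliser of an involution $t$ is dihedral. It has a cyclic subgroup $T_t$ of index $2$ containing $t$, and the elements outside $T_t$ are involutions.
\item Every other non-identity element has cyclic centraliser.
\item The involutions in $\PSL(2,q)$ are all conjugate. If $q\equiv\epsilon\pmod 4$ with $\epsilon=\pm1$, their centralisers have order $q-\epsilon$ in $\PSL(2,q)$ and $2(q-\epsilon)$ in $\PGL(2,q)$.
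\end{itemize}

\begin{theorem}\label{t:linear}
Let $G/Z=X$ be as above, with $X\ne\PSL(2,3)$, and let $V$ be a four-subgroup of $\PSL(2,q)$. Then $G\in\mathcal{C}$ if and only if $\tilde{V}$ is non-abelian or $G\cong A_5\times Z$.
\end{theorem}

\begin{proof}
For an involution $t\in X$, we have
\[T_t\le C_G(\tilde{t})/Z\le C_X(t),\]
and one of the two inclusions is an equality. Let $V=\langle t,u\rangle$. Then $u\notin T_t$, so $C_G(\tilde{t})=\tilde{T}_t$ if and only if $\tilde{V}$ is non-abelian. By conjugacy, the same alternative holds for every involution of $\PSL(2,q)$.

Suppose that $\tilde{V}$ is abelian and $G\in\mathcal{C}$. The centralisers of $\tilde{t}$ and $\tilde{u}$ are the preimages of $C_X(t)$ and $C_X(u)$. They are nested and have the same order, so they are equal. Thus $V$ is central in the dihedral group $C_X(t)$, which therefore has order $4$. This forces $X=\PSL(2,5)$. Four-subgroups lift to quaternion groups in $\SL(2,5)$, so $G'\cong A_5$ and $G\cong A_5\times Z$. Conversely, this group lies in $\mathcal{C}$, since its non-central elements have abelian centralisers.

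\medskip

Now suppose that $\tilde{V}$ is non-abelian. By Theorem~\ref{t:glue}, it is enough to show that $C_G(\tilde{x})$ is abelian for all $x\ne1$ in $X$. This is clear if $C_X(x)$ is cyclic, and it was shown above if $x$ is an involution of $\PSL(2,q)$.

Let $x$ be an involution outside $\PSL(2,q)$, and choose $s\in C_X(x)\setminus T_x$. One of the involutions $s$ and $sx$ lies in $\PSL(2,q)$, and we may assume that it is $s$. The only involution in $T_s$ is $s$, so $x\notin T_s$. Hence $\tilde{x}$ does not commute with $\tilde{s}$, and $C_G(\tilde{x})=\tilde{T}_x$ is abelian.

Finally, let $x$ have order $r$, so that $C_G(\tilde{x})\le\tilde{U}$. If $q\in\{3,9\}$, then $U/\langle x\rangle$ is cyclic. So $C_G(\tilde{x})$ is cyclic modulo its central subgroup $\langle\tilde{x}\rangle Z$, and is abelian. For other $q$, the group $G'$ is a quotient of $\SL(2,q)$. Then $\tilde{U}$ is the product of $Z$ and an abelian Sylow $r$-subgroup of $G'$, so it is abelian.
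\end{proof}

We turn to even $q$. The group $\PSL(2,4)\cong\PSL(2,5)$ has just been treated. If $G/Z\cong\PSL(2,2^n)$ with $n\ge3$, then $G\cong\PSL(2,2^n)\times Z$. This group lies in $\mathcal{C}$, because the non-identity elements of $\PSL(2,2^n)$ have abelian centralisers.

\subsection{Suzuki groups}

We need the following facts about $\Sz(q)$, from \cite{suzuki2}. A non-identity element either has cyclic centraliser or lies in a Sylow $2$-subgroup $R$. The group $R$ is isolated and has order $q^2$. The subgroup $\Omega=Z(R)=R'$ has order $q$ and consists of the elements of $R$ of order at most $2$. The quotient $R/\Omega$ is elementary abelian, and $C_R(x)=\langle x\rangle\Omega$ for $x\in R\setminus\Omega$. All involutions of $\Sz(q)$ are conjugate.

\begin{theorem}\label{t:suzuki}
Let $G/Z\cong\Sz(q)$, where $q=2^{2e+1}\ge8$. Then $G\in\mathcal{C}$ if and only if $G\cong\Sz(q)\times Z$.
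\end{theorem}

\begin{proof}
The non-central elements of $R$ have abelian centralisers, so $R\in\mathcal{C}$. By Theorem~\ref{t:glue}, $\Sz(q)\in\mathcal{C}$. So $\Sz(q)\times Z\in\mathcal{C}$, by Theorem~\ref{t:product}.

For the converse we need only consider $q=8$. Replacing $G$ by $G'$, suppose that $G\in\mathcal{C}$ is perfect and that $Z$ is a non-trivial $2$-group. Then $\tilde{R}$ is a Sylow $2$-subgroup of $G$, so $Z\le\tilde{R}'$ by transfer \cite[IV.2.2]{huppert}. Hence $\tilde{R}'=\tilde{\Omega}$. This group is abelian, since $\tilde{R}$ has class at most $3$.

Any two elements of $\tilde{\Omega}\setminus Z$ commute and are conjugate modulo $Z$. Their centralisers are nested and of the same order, so they are equal. Each $x\in\tilde{R}\setminus\tilde{\Omega}$ commutes with $x^2\in\tilde{\Omega}\setminus Z$, and so it centralises all of $\tilde{\Omega}$. Such elements $x$ generate $\tilde{R}$, so $\tilde{\Omega}$ is central in $\tilde{R}$.

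Now $\tilde{R}/\tilde{\Omega}$ is elementary abelian of order $8$. So $\tilde{R}'$ is generated by three central commutators, each of order at most $2$. This contradicts $|\tilde{R}'|=8|Z|>8$.
\end{proof}

\section{The classification}

We first prove Theorem~\ref{t:main} without the explicit list of Frobenius complements, and then use the result to obtain that list.

\begin{theorem}\label{t:structure}
A group $G$ lies in $\mathcal{C}$ if and only if it satisfies \textup{(a)}, \textup{(b)}, \textup{(d)} or \textup{(e)} of Theorem~\ref{t:main}, or the following condition:
\begin{itemize}
\item[\textup{(c$'$)}] $G/Z(G)$ is a Frobenius group, the preimage of its kernel is as in \textup{(a)}, and its complement lies in $\mathcal{C}$.
\end{itemize}
\end{theorem}

\begin{proof}
These groups lie in $\mathcal{C}$, by Theorems~\ref{t:product}, \ref{t:index} and \ref{t:frob} and the previous section.

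Conversely, let $G\in\mathcal{C}$ be non-abelian, with centre $Z$. By Theorem~\ref{t:partition}, $G/Z$ appears in Theorem~\ref{t:bks}. If it has prime power order, then $G$ is nilpotent and (a) holds. If it is a Frobenius group, then (c$'$) holds by Theorem~\ref{t:frob}. If it is a linear or Suzuki group, then (d) or (e) holds by the previous section.

There remains the case where $G/Z$ is not a $p$-group and has a nilpotent normal subgroup $N/Z$ of index $p$, outside which all elements have order $p$. Then $N$ is nilpotent. Write $N=P\times Q$, where $P$ is a $p$-group and $Q$ is a $p'$-group; note that $Q\not\le Z$.

An element of $G/Z$ outside $N/Z$ commutes with no non-identity $p'$-element of $N/Z$, since their product would not have order $p$. So if $P\le Z$, then $G/Z$ is a Frobenius group, a case already treated.

Otherwise, choose $x\in P\setminus Z$ and $y\in Q\setminus Z$, and let $M\in\mathcal{M}(G)$ contain $y$. Since $M$ is isolated, $P\le C_G(y)\le M$. Then $x\in M$, and so $Q\le C_G(x)\le M$. Thus $N\le M<G$, which gives $N=M$. So $N$ is isolated, and $C_N(g)=Z$ for all $g\notin N$. By Corollary~\ref{c:nilp}, (b) holds.
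\end{proof}

\subsection{Frobenius complements}

\begin{theorem}\label{t:complement}
A Frobenius complement $F$ lies in $\mathcal{C}$ if and only if $F/Z(F)$ is trivial, dihedral, Frobenius, or isomorphic to $S_4$, $A_5$ or $S_5$.
\end{theorem}

\begin{proof}
Put $Z=Z(F)$. We may assume that $F$ is non-abelian. A nilpotent subgroup of $F$ is either cyclic or of the form $Q\times C$, with $Q$ generalized quaternion and $C$ cyclic of odd order. These groups lie in $\mathcal{C}$, by Theorem~\ref{t:index}.

Suppose that $F\in\mathcal{C}$, and go through the cases of Theorem~\ref{t:structure}. In case (a), $F/Z$ is dihedral, and in case (c$'$) it is Frobenius. In case (d), either $q=3$ or $\PSL(2,q)\cong A_5$, so $F/Z$ is $S_4$, $A_5$ or $S_5$. Case (e) cannot occur, since $F$ contains no four-group.

In case (b), let $|F:N|=p$, and let $S$ be a Sylow $p$-subgroup of $F$. If $S=\langle g\rangle$ is cyclic, then $g\notin N$, so $S\cap N\le C_N(g)=Z$. Thus $N/Z$ is a non-trivial $p'$-group, and $gZ$ has order $p$. By coprime action on $O_{p'}(N)$, the fixed points of $g$ on $N/Z$ are images of elements of $C_N(g)=Z$. So $F/Z$ is a Frobenius group.

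Now let $S$ be generalized quaternion, so that $p=2$. Suppose that $S\cap N$ is not cyclic. Then $|S|\ge16$, and a generator $a$ of the cyclic maximal subgroup of $S$ lies outside $N$. So $a^2\in C_N(a)=Z$, although $a^2$ is not central in $S$. This contradiction shows that $N$ is cyclic. For $g\notin N$ and $n\in N$, both $g^2$ and $nn^g$ lie in $C_N(g)=Z$. Hence $F/Z$ is dihedral.

\medskip

We now prove the converse. If $F/Z$ is dihedral, then $F$ has an abelian subgroup of index $2$, and Theorem~\ref{t:index} applies.

The groups $S_4$, $A_5$ and $S_5$ are $\PGL(2,3)$, $\PSL(2,5)$ and $\PGL(2,5)$. The preimage in $F$ of a four-group is not cyclic, so it is not abelian. Thus Theorem~\ref{t:linear} applies in these cases.

Finally, let $F/Z$ be Frobenius, with kernel $K/Z$ and complement $J$. The group $K$ is nilpotent, so it lies in $\mathcal{C}$. By Theorem~\ref{t:frob}, it suffices to show that $J$ is abelian. This is clear if $K$ is cyclic, since $J$ acts faithfully on $K/Z$. If $K=Q\times C$, then the Sylow $2$-subgroup of $K/Z$ is isomorphic to $Q$ or $Q/Z(Q)$. As $J$ acts semiregularly on its non-identity elements, it has no characteristic subgroup of order $2$. So it is a four-group, and $|J|=3$.
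\end{proof}

Theorems~\ref{t:structure} and \ref{t:complement} together prove Theorem~\ref{t:main}.

\subsection{Non-solvable groups and the deep commuting graph}

\begin{proof}[Proof of Corollary~\ref{c:nonsolv}]
The groups in Theorem~\ref{t:main}(a) and (b) are solvable. A group in (c) is non-solvable exactly when $F/Z(F)$ is $A_5$ or $S_5$. In that case $|F|$ is even, so the kernel is abelian and its preimage has class at most $2$.

A group in (d) is non-solvable exactly when $q\ge5$. Then $G'$ is one of $\PSL(2,q)$, $\SL(2,q)$, $3.A_6$ and $6.A_6$. The preimage of a four-subgroup $V$ in $G$ is the product of $Z$ and the preimage of $V$ in $G'$. The latter is abelian if $|Z(G')|$ is odd, and contains a quaternion group otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:deep}]
Let $H$ be a Schur cover of $G$. Observation~\ref{o:twins} applies to the projection from $\Gamma(H)$ onto the deep commuting graph of $G$. This gives the first statement.

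If $G$ is non-abelian simple, then $H$ is perfect and $H/Z(H)=G$. By Corollary~\ref{c:nonsolv}, $H\in\mathcal{C}$ if and only if $H$ is $\PSL(2,2^n)$, $\Sz(q)$, $\SL(2,q)$ with $q$ odd, or $6.A_6$. The multipliers recalled above show that this happens exactly when $G$ is $\PSL(2,q)$ with $q\ge4$ or $\Sz(q)$ with $q\ge32$.
\end{proof}

\end{document}
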